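\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\vare}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proofend}{\hfill$\Box$}
\numberwithin{equation}{section}
\theoremstyle{change}\theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

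\begin{center}
{\bfseries\Large Identification and estimation of multi-type continuous state and continuous time branching processes with immigration from low frequency observations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a multi-type continuous state and continuous time branching process with immigration is determined by its transition kernel at a single time, provided that its diffusion coefficients are positive and its drift matrix is irreducible. The number of types, the jump measures, the sampling step and the criticality are arbitrary. Thus the aliasing familiar from Gaussian diffusions and Markov chains does not occur, although no fixed number of conditional moments rules it out. For recurrent processes we construct a strongly consistent estimator of the whole branching and immigration mechanisms from one discretely observed trajectory.
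\end{abstract}

\section{Introduction}

The estimation theory of continuous state and continuous time branching processes with immigration (CBI processes) from discrete time observations has been developed mainly for one or two types. Overbeck and Ryd\'en \cite{OR} studied conditional least squares (CLS) estimators for the Cox--Ingersoll--Ross model. Single-type processes with jumps were treated by Huang et al.\ \cite{HMZ}, Li and Ma \cite{LM} and Barczy et al.\ \cite{BKP1}, and subcritical 2-type diffusions by Xu \cite{Xu}. Barczy, K\"ormendi and Pap \cite{BKP} found the limit laws of the CLS estimators for critical 2-type doubly symmetric processes whose diffusion coefficients and jump measures are known.

In these works one first estimates the coefficient $\ee^{\tB}$ of the conditional mean, and then takes a logarithm to recover $\tB$. For one or two types the eigenvalues of $\tB$ are real, and the second step is harmless. For three or more types, different admissible matrices can have the same exponential. This is the \emph{aliasing problem}. For Gaussian diffusions (Phillips \cite{Ph}, Hansen and Sargent \cite{HSa}) and for finite Markov chains (Speakman \cite{Sp}) it is a real obstruction: different models can have exactly the same law at integer times. The usual remedies are prior restrictions on the coefficients, see Blevins \cite{Bl}, or reversibility, see Hansen and Scheinkman \cite{HS}, Gobet et al.\ \cite{GHR} and Nickl \cite{Ni}. The transform-based methods of Singleton \cite{Si} and Carrasco et al.\ \cite{CCFG} apply to affine processes in any dimension, but they take identifiability as a hypothesis. So a question comes before any estimation theory for $d$ types: do low frequency observations determine the process at all?

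In this paper we study $d$-type CBI processes, $d\geq1$. When the immigration has a finite mean, such a process solves
\begin{equation}\label{SDE}
\begin{split}
X_t&=X_0+\int_0^t(\beta+\tB X_s)\,\dd s+\sum_{i=1}^d e_i\int_0^t\sqrt{2c_iX_{s,i}}\,\dd W_{s,i}\\
&\quad+\sum_{i=1}^d\int_0^t\!\!\int\!\!\int z\,1_{\{r\leq X_{s-,i}\}}\,\widetilde N_i(\dd s,\dd z,\dd r)+\int_0^t\!\!\int z\,M(\dd s,\dd z),
\end{split}
\end{equation}
see Barczy et al.\ \cite{BLP}. Here $W$ is a standard Wiener process, the $\widetilde N_i$ are compensated Poisson measures with intensities $\dd s\,\mu_i(\dd z)\,\dd r$, and $M$ is a Poisson measure with intensity $\dd s\,\nu(\dd z)$, all independent.

We show that square-root noise removes aliasing. If all $c_i$ are positive and the drift connects the types, then no other CBI process has the same transition kernel at time $\Delta$, whatever $\Delta>0$ is (Theorem \ref{main}). We need no reversibility, no bound on the spectrum, and no moment condition beyond admissibility. If the $c_i$ are positive and known, as the parameter $c$ is known in \cite{BKP}, no condition on the drift is needed. The conclusion fails without the diffusion term, and it cannot be reached by comparing a fixed number of conditional moments (Proposition \ref{examples}).

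We then estimate the entire branching and immigration mechanisms consistently, including the jump measures, for subcritical and for recurrent critical processes (Theorem \ref{consistent}). In finite-dimensional subcritical models we obtain asymptotic normality (Theorem \ref{normal}). We know of no earlier identification theorem of this kind for CBI processes with three or more types.

The proof rests on a stronger fact. For an irreducible process as above, the multiples of the branching mechanism are the only linear combinations of branching mechanisms that commute with the time-one map of its Riccati flow. Commutation with the transition operator was used for identification in \cite{HS}. Comparing the behavior of an iteration at two distinguished points goes back to the work of Karlin and McGregor \cite{KM} on the single-type embedding problem. Our two points are infinity and the attracting fixed point. The argument at the latter is inspired by the triangular normal forms of contractions, see Guysinsky and Katok \cite{GK}, but uses no result from that theory.

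The paper is organized as follows. Section \ref{sec_CBI} collects definitions. Section \ref{sec_main} states the results and reduces Theorem \ref{main} to the rigidity statement just described, Theorem \ref{rigid}. In Section \ref{sec_deco} we decompose the branching mechanism and study its flow near infinity. Sections \ref{sec_rigid}, \ref{sec_cons} and \ref{sec_normal} prove Theorems \ref{rigid}, \ref{consistent} and \ref{normal}. Appendix \ref{app_ex} contains the examples, and Appendix \ref{app_aux} three auxiliary lemmas.

\section{Multi-type CBI processes}\label{sec_CBI}

Write $\RR_+=[0,\infty)$, $\RR_{++}=(0,\infty)$ and $\cU_d=\RR_+^d\setminus\{0\}$. Let $e_1,\dots,e_d$ be the standard basis and $\one=e_1+\dots+e_d$. Inequalities between vectors or matrices hold entrywise, and $Df$ is the Jacobian matrix of $f$.

\begin{Def}
A parameter $\vartheta=(c,\beta,B,\nu,\mu)$ is admissible if $c,\beta\in\RR_+^d$, the real matrix $B=(b_{i,j})$ has non-negative off-diagonal entries, and $\nu,\mu_1,\dots,\mu_d$ are measures on $\cU_d$ with
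\[
\int(1\wedge\|z\|)\,\nu(\dd z)<\infty,\qquad
\int\Bigl(\|z\|\wedge\|z\|^2+\sum_{j\ne i}(1\wedge z_j)\Bigr)\mu_i(\dd z)<\infty .
\]
Its branching mechanism $\varphi=(\varphi_1,\dots,\varphi_d)^\top$ and immigration mechanism $\psi$ are
\begin{align*}
\varphi_i(\lambda)&=c_i\lambda_i^2-\sum_{j=1}^d b_{j,i}\lambda_j+\int\bigl(\ee^{-\la\lambda,z\ra}-1+\lambda_i(1\wedge z_i)\bigr)\mu_i(\dd z),\\
\psi(\lambda)&=\la\beta,\lambda\ra+\int\bigl(1-\ee^{-\la\lambda,z\ra}\bigr)\nu(\dd z),\qquad\lambda\in\RR_+^d .
\end{align*}
\end{Def}

This is the definition used in \cite{BKP}. By uniqueness of the L\'evy--Khintchine representation, $(\varphi,\psi)$ determines $\vartheta$. By Duffie et al.\ \cite[Theorem 2.7]{DFS}, there is a Markov process on $\RR_+^d$, the CBI process with parameter $\vartheta$, whose transition kernels satisfy
\begin{equation}\label{Laplace}
\int\ee^{-\la\lambda,y\ra}P_t(x,\dd y)=\exp\Bigl\{-\la x,v_t(\lambda)\ra-\int_0^t\psi(v_s(\lambda))\,\dd s\Bigr\},
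\end{equation}
where $\partial_tv_t=-\varphi(v_t)$ and $v_0(\lambda)=\lambda$. Thus $P_1$ carries the same information as the pair $(v_1,\Psi)$, where $\Psi(\lambda):=\int_0^1\psi(v_s(\lambda))\,\dd s$.

Put $\tB:=-D\varphi(0)^\top$ and $\tbeta:=\beta+\int z\,\nu(\dd z)$. The entries of $\tB$ are $\widetilde b_{j,i}=b_{j,i}+\int(z_j-\delta_{i,j})^+\mu_i(\dd z)$. Type $j$ is \emph{accessible} from type $i$ if $(\ee^{\tB})_{j,i}>0$. Mutual accessibility divides the types into \emph{classes}, and the process is \emph{irreducible} if there is only one class. It is then subcritical, critical or supercritical according as the largest real eigenvalue of $\tB$ is negative, zero or positive. In the critical case let $u,\tu\in\RR_{++}^d$ satisfy $u^\top\tB=0$, $\tB\tu=0$ and $\la\one,\tu\ra=\la u,\tu\ra=1$, and put
\[
\sigma^2:=\sum_{i=1}^d\tu_i\Bigl(2c_iu_i^2+\int\la u,z\ra^2\mu_i(\dd z)\Bigr)\in[0,\infty].
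\]

We use the following elementary facts.
\begin{itemize}
\item[(P1)] The function $\varphi$ is holomorphic on $\CC_{++}^d:=\{\operatorname{Re}\lambda\in\RR_{++}^d\}$, and $D\varphi$ is continuous on the closure of this set. The function $\psi$ is continuous on $\RR_+^d$ and analytic on $\RR_{++}^d$.
\item[(P2)] The maps $v_t$ form a semigroup of injective $C^1$ self-maps of $\RR_+^d$, analytic on $\RR_{++}^d$. Their coordinates are concave by \eqref{Laplace}, and $v_t(\lambda)\leq\ee^{t\tB^\top}\lambda$.
\item[(P3)] The off-diagonal entries of $-D\varphi(\lambda)$ are non-negative, and they are positive exactly where those of $\tB^\top$ are. By the variational equation, $Dv_t(\lambda)$ is therefore invertible and non-negative, with positive diagonal. In the irreducible case all its entries are positive for $t>0$. In particular, $v_t$ is increasing and maps $\RR_{++}^d$ into itself.
\end{itemize}

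\begin{Def}
Let $\cM$ be the real linear span of all $d$-type branching mechanisms. Each $w\in\cM$ has the same form as $\varphi$, with real coefficients $c_i^w$, $b_{j,i}^w$ and signed measures $\mu_i^w$. Given $\varphi$, a smooth vector field $w$ on $\RR_{++}^d$ is called invariant if
\begin{equation}\label{inv}
w(v_1(\lambda))=Dv_1(\lambda)\,w(\lambda),\qquad\lambda\in\RR_{++}^d .
\end{equation}
\end{Def}

A vector field is preserved by its own flow. Hence $\varphi$ is invariant, and so is every branching mechanism with the same time-one map as $\varphi$.

\section{Main results}\label{sec_main}

Call two distinct types $i$, $j$ \emph{neighbors} if $b_{i,j}+b_{j,i}>0$. Our standing condition is the following.
\begin{itemize}
\item[(C)] $c\in\RR_{++}^d$, and any two types of the same class are joined by a chain of neighbors.
\end{itemize}
For $c\in\RR_{++}^d$, condition (C) holds whenever $B$ is irreducible. It also holds for every $B$ if each $\mu_i$ is carried by the $i$-th axis, in particular if $\mu=0$.

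\begin{Thm}\label{main}
Let $\vartheta$ and $\vartheta'$ be admissible parameters such that $P_\Delta=P'_\Delta$ for some $\Delta>0$. Suppose that $\vartheta$ satisfies \textup{(C)}, or that $c=c'\in\RR_{++}^d$. Then $\vartheta'=\vartheta$.
\end{Thm}

Under (C), nothing is assumed about the competitor $\vartheta'$. The next result shows that the diffusion term matters, and that moment methods cannot replace Theorem \ref{main}.

\begin{Pro}\label{examples}
Let $d\geq3$. In each of the following statements there are two irreducible admissible parameters with $\psi\neq0$ and bounded jumps, which differ only in $B$ and have all off-diagonal entries of $B$ positive. They can be chosen subcritical, critical or supercritical.
\begin{itemize}
\item[\textup{(i)}] One can have $P_1=P_1'$, with $c_i>0$ for all but three types.
\item[\textup{(ii)}] For any given $k$, one can have $c\in\RR_{++}^d$, while $P_1(x,\cdot)$ and $P_1'(x,\cdot)$ have the same moments up to order $k$ for all $x\in\RR_+^d$.
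\end{itemize}
\end{Pro}

We turn to estimation from $X_0,X_1,\dots,X_n$, where $X_0$ is deterministic. Let $\Theta$ be the set of all admissible parameters with $\int\|z\|\,\nu(\dd z)<\infty$. For $\vartheta\in\Theta$ put
\[
|\vartheta|:=\sum_{i=1}^d\Bigl\{2c_i+\tbeta_i+\sum_{j=1}^d|b_{j,i}|+\int\Bigl(z_i\wedge z_i^2+\sum_{j\ne i}z_j\Bigr)\mu_i(\dd z)\Bigr\}<\infty .
\]
For $(s,\lambda)\in\cD:=[1,2]^d\times[1,2]^d$ define
\[
Z_n(\vartheta)(s,\lambda):=\sum_{k=1}^n\ee^{-\la s,X_{k-1}\ra}\Bigl(\ee^{-\la\lambda,X_k\ra}-\ee^{-\la v_1^\vartheta(\lambda),X_{k-1}\ra-\Psi^\vartheta(\lambda)}\Bigr),
\]
and let $N_n:=\sum_{k=1}^n\ee^{-\la\one,X_{k-1}\ra}$. Let $\widehat\vartheta_n$ be a measurable choice of a point of $\Theta$ at which
\begin{equation}\label{crit}
\|Z_n(\vartheta)\|_{L^2(\cD)}+N_n^{3/4}\,|\vartheta|
\end{equation}
is within $1$ of its infimum. Such a choice exists: \eqref{crit} depends continuously on $(v_1^\vartheta,\Psi^\vartheta,|\vartheta|)$, which ranges over a separable metric space, so a fixed countable subset of $\Theta$ suffices. The criterion combines exponential moment conditions, as in \cite{Si,CCFG}, with nonparametric minimum distance fitting, as in Neumann and Rei\ss\ \cite{NR}.

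We call the process \emph{recurrent} if
\begin{equation}\label{rec}
\sum_{k=0}^\infty\exp\Bigl\{-\int_0^k\psi(v_t(\one))\,\dd t\Bigr\}=\infty .
\end{equation}
If \eqref{rec} fails, then $\|X_k\|\to\infty$ almost surely, by \eqref{Laplace}.

\begin{Thm}\label{consistent}
Let $X$ be an irreducible recurrent CBI process whose parameter $\vartheta\in\Theta$ satisfies \textup{(C)} and $\psi\ne0$. Then, almost surely, the mechanisms of $\widehat\vartheta_n$ converge to $\varphi$ and $\psi$ locally uniformly on $\RR_+^d$. Moreover, its jump measures converge to $\mu_1,\dots,\mu_d$ and $\nu$ vaguely on $\cU_d$, and its modified parameters converge to $\tB$ and $\tbeta$.

Under the other assumptions, recurrence holds in the subcritical case, and in the critical case if $2\la u,\tbeta\ra<\sigma^2$.
\end{Thm}

\begin{Thm}\label{normal}
Let $\alpha\mapsto\vartheta(\alpha)\in\Theta$ be an injective affine map on a compact convex set $\mathcal A\subset\RR^r$, and let $\alpha_0$ be an interior point of $\mathcal A$. Suppose that the true parameter $\vartheta(\alpha_0)$ is irreducible and subcritical, and satisfies \textup{(C)} and $\psi\ne0$. Let $\widehat\alpha_n$ be a measurable minimizer of $\|Z_n(\vartheta(\alpha))\|_{L^2(\cD)}$ over $\mathcal A$. Then
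\[
\sqrt n\,(\widehat\alpha_n-\alpha_0)\stackrel{\mathcal D}{\longrightarrow}\mathcal N_r(0,T^{-1}\Sigma T^{-1}),
\]
where the matrices $T$ and $\Sigma$ are given in \eqref{TSigma}, and $T$ is invertible.
\end{Thm}

For example, $\alpha$ may consist of all entries of $c$, $\beta$ and $B$, together with the intensities of finitely many given jump laws. Neither theorem needs a finite variance.

\begin{Rem}
Theorem \ref{main} also applies to multi-type linear birth and death processes with migration, in which a particle of type $i$ splits into two particles of type $i$ at rate $c_i>0$. If $F_t$ is the vector of generating functions, the backward equation shows that $\one-F_t(\one-\lambda)$ is the flow $v_t(\lambda)$ of a mechanism with $\mu=0$. By analyticity, $F_\Delta$ determines $v_\Delta$, and hence all birth, death and migration rates. Without births this is false \cite{Sp}.
\proofend
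\end{Rem}

\begin{Rem}
We do not decide whether aliasing can occur for pure jump processes of unbounded variation, or when $c\in\RR_{++}^d$ is unknown and some class is connected only through jumps. Some recurrence assumption in Theorem \ref{consistent} is to be expected, in view of Winnicki's \cite{Wi} non-existence theorem for consistent estimators in critical Galton--Watson processes with immigration.
\proofend
\end{Rem}

We derive Theorem \ref{main} from the following rigidity statement.

\begin{Thm}\label{rigid}
Suppose that $c\in\RR_{++}^d$. Let $w\in\cM$ be invariant, and put $\theta_i:=c_i^w/c_i$.
\begin{itemize}
\item[\textup{(i)}] For $i\ne j$ we have $b_{j,i}^w=\theta_ib_{j,i}=\theta_jb_{j,i}$.
\item[\textup{(ii)}] Suppose that $c^w=0$. If $\varphi$ is irreducible, or if $w_i(se_i)=0$ for all $i$ and all $s\geq0$, then $w=0$.
\item[\textup{(iii)}] If $\chi$ is a linear combination of immigration mechanisms and $\int_0^1\chi(v_t(\lambda))\,\dd t=0$ for all $\lambda\in\RR_{++}^d$, then $\chi=0$.
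\end{itemize}
In particular, if $\varphi$ is irreducible and satisfies \textup{(C)}, then its multiples are the only invariant elements of $\cM$. In all cases $v_1$ is bounded.
\end{Thm}

\noindent\textbf{Proof of Theorem \ref{main}.}
Multiplying both parameters by $\Delta$, we may assume that $\Delta=1$. Then $v_1=v_1'$ and $\Psi=\Psi'$, so $\varphi'$ is invariant. Also $\ee^{\tB}=Dv_1(0)^\top=\ee^{\tB'}$, so the two processes have the same accessibility relation.

Fix a class $I$. By Theorem \ref{rigid}(i) and our assumptions, $c_i'/c_i$ equals a constant $\theta\geq0$ for $i\in I$. Let $\lambda$ be supported by $I$. By (P2), the $j$-th coordinate of $v_t(\lambda)$ vanishes unless $I$ is accessible from $j$. By (P3), for $i\in I$ the function $\varphi_i$ depends only on the coordinates accessible from $i$. Hence the $I$-coordinates of $v_t(\lambda)$ form the flow $v_t^I$ of the irreducible branching mechanism $\varphi^I(\lambda_I):=(\varphi_i(\lambda_I,0))_{i\in I}$. The same holds for $\varphi'$.

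Thus $\varphi'^I-\theta\varphi^I$ is invariant for $\varphi^I$ and has no diffusion coefficients. By Theorem \ref{rigid}(ii) it vanishes, so $v_\theta^I=v_1^I$. By injectivity, $v^I_{|1-\theta|}$ is the identity. As $v_t^I$ is bounded for $t\geq1$, this forces $\theta=1$.

Consequently $w:=\varphi'-\varphi$ satisfies $c^w=0$ and $w_i(se_i)=0$ for all $i$ and $s$. Theorem \ref{rigid}(ii) gives $\varphi'=\varphi$. Finally, part (iii) applied to $\psi'-\psi$ gives $\psi'=\psi$.
\proofend

\section{Decomposition of the branching mechanism}\label{sec_deco}

In this section and the next, $c\in\RR_{++}^d$, and $C$ denotes constants that may change from line to line. For $w\in\cM$ write $w_i(\lambda)=f_i^w(\lambda_i)-g_i^w(\lambda)$, where $f_i^w(s):=w_i(se_i)$ and
\[
g_i^w(\lambda):=\sum_{j\ne i}b_{j,i}^w\lambda_j+\int\ee^{-\lambda_iz_i}\bigl(1-\ee^{-\sum_{j\ne i}\lambda_jz_j}\bigr)\mu_i^w(\dd z).
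\]
Admissibility gives $\int z_j\,|\mu_i^w|(\dd z)<\infty$ for $j\ne i$. Hence
\begin{equation}\label{gbound}
|\partial_jg_i^w|\leq C\quad(j\ne i),\qquad|g_i^w|+\lambda_i|\partial_ig_i^w|\leq C\sum_{j\ne i}\lambda_j .
\end{equation}
By dominated convergence, as $s\to\infty$ and $\min_j\lambda_j\to\infty$,
\begin{equation}\label{glimit}
\begin{gathered}
f_i^w(s)=c_i^ws^2+o(s^2),\qquad(f_i^w)'(s)=2c_i^ws+o(s),\\
g_i^w=\sum_{j\ne i}b_{j,i}^w\lambda_j+o(\|\lambda\|),\qquad\partial_jg_i^w\to b_{j,i}^w\ \ (j\neq i),\qquad\lambda_i\partial_ig_i^w=o(\|\lambda\|).
\end{gathered}
\end{equation}

Put $f_i:=f_i^\varphi$, and introduce near infinity the coordinates
\[
y_i:=\int_{\lambda_i}^\infty\frac{\dd s}{f_i(s)},\qquad y\in(0,\delta]^d,
\]
with $\delta\in(0,1)$ small. Denote the inverse change of variables by $\lambda(y)$. As $y_i\to0$ we have $\lambda_i\sim1/(c_iy_i)$, $f_i\sim1/(c_iy_i^2)$ and $f_i'/f_i\sim2/\lambda_i$. Also $\partial/\partial y_i=-f_i\,\partial/\partial\lambda_i$.

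In these coordinates the vector field $-w$ becomes $W$, where
\begin{equation}\label{W}
W_i(y)=\frac{w_i}{f_i}=a_i(y_i)-S_i(y),\qquad a_i:=\frac{f_i^w}{f_i},\quad S_i:=\frac{g_i^w}{f_i}.
\end{equation}
By \eqref{glimit}, $a_i(y_i)\to\theta_i:=c_i^w/c_i$ and $a_i'(y_i)=o(1/y_i)$ as $y_i\to0$. From now on, derivatives of $S$ are taken with respect to $y$. By \eqref{gbound}, on the whole box $(0,\delta]^d$,
\begin{equation}\label{Sbound}
|S_i|\leq C\sum_{j\ne i}\frac{y_i^2}{y_j},\qquad|\partial_iS_i|\leq C\sum_{j\ne i}\frac{y_i}{y_j},\qquad|\partial_jS_i|\leq C\frac{y_i^2}{y_j^2}\quad(j\ne i).
\end{equation}
By \eqref{glimit}, for each $\xi\in\RR_{++}^d$, as $\vare\downarrow0$,
\begin{equation}\label{Slimit}
\frac{S(\vare\xi)}{\vare}\to S^0(\xi),\quad DS(\vare\xi)\to DS^0(\xi),\quad\text{where}\quad S_i^0(\xi):=\sum_{j\ne i}b_{j,i}^w\frac{c_i}{c_j}\frac{\xi_i^2}{\xi_j}.
\end{equation}
For $w=\varphi$ we have $a_i=1$, and we write $R$ and $R^0$ for $S$ and $S^0$. Note that $R\geq0$. Thus $v_t$ becomes the flow $\Phi_t$ of
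\[
\dot y=\one-R(y).
\]
Finally, put $V(y):=v_1(\lambda(y))$.

\begin{Lem}\label{infinity}
There are a point $p\in\RR_{++}^d$ and an invertible matrix $J\geq0$ such that $v_1(\lambda)\leq p$ for all $\lambda$, and the following hold as $\vare\downarrow0$.
\begin{itemize}
\item[\textup{(i)}] If $\xi\in\RR_{++}^d$, then $V(\vare\xi)=p-\vare J\xi+o(\vare)$ and $DV(\vare\xi)\to-J$.
\item[\textup{(ii)}] Let $d\geq2$ and $\ell\geq2$. Suppose that $\xi_i=0$ and $\xi_j>0$ for $j\ne i$, and put $y^\vare:=\vare\xi+\vare^\ell e_i$. Then
\[
V(y^\vare)=p-\vare J\xi+o(\vare),\qquad e_i^\top DV(y^\vare)^{-1}\to-e_i^\top J^{-1}.
\]
\end{itemize}
\end{Lem}

\noindent\textbf{Proof.}
Let $\underline y$ and $\overline y$ be the smallest and the largest coordinate of $y$. By \eqref{Sbound}, $R_k(y)\leq C\delta$ whenever $y_k=\underline y$. Choose $\delta$ so that this is at most $1/2$, and put $t_0:=\delta/2$. For $\overline y(0)\leq t_0$ and $t\leq t_0$, the solution $y(t)$ then satisfies
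\begin{equation}\label{ybounds}
y_k(t)\leq y_k(0)+t,\qquad\underline y(t)\geq\underline y(0)+t/2 .
\end{equation}
Hence the convex cones $\Gamma_K:=\{\overline y\leq K\underline y\}$, $K\geq2$, are preserved by the flow.

(i) By \eqref{Sbound}, $DR$ is bounded on each $\Gamma_K$, and therefore so is $D\Phi_t$, uniformly in $t\leq t_0$. Consequently $\Phi_t(y)$ converges to a limit $q(t)$ as $y\to0$ in $\Gamma_K$, uniformly in $t$. The limit does not depend on $K$, and $t/2\leq q_k(t)\leq t$. Since $R=O(\overline y)$ on $\Gamma_2$, we also have $q(t)=t\one+O(t^2)$.

By dominated convergence and Gronwall's lemma, $D\Phi_t(y)$ converges, uniformly in $t$, to the fundamental matrix of $\dot x=-DR(q(t))x$. This matrix is invertible. The map $\Lambda(y):=v_{1-t_0}(\lambda(y))$ is a local diffeomorphism at $q(t_0)$, and $V=\Lambda\circ\Phi_{t_0}$. Put $p:=\Lambda(q(t_0))$. We have shown that, for some invertible $J$,
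\begin{equation}\label{cone}
D(\Lambda\circ\Phi_t)(y)\to-J\qquad\text{as }t\uparrow t_0\text{ and }y\to0\text{ in }\Gamma_K,
\end{equation}
where $t=t_0$ is allowed. This gives (i). Since $v_1$ is increasing, $J\geq0$ and $v_1\leq p$.

(ii) Let $y(t):=\Phi_t(y^\vare)$ for $0\leq t\leq\vare$. By \eqref{Sbound} and \eqref{ybounds},
\[
0\leq y_k(0)+t-y_k(t)\leq C\vare^2\int_0^\vare\frac{\dd s}{\vare^\ell+s/2}=O\bigl(\vare^2\log(1/\vare)\bigr).
\]
So $y_j(t)$ is of exact order $\vare$ for $j\ne i$. By \eqref{ybounds}, $y_i(t)$ is of exact order $\vare r(t)$, where $r(t):=(\vare^\ell+t)/\vare\leq2$. Moreover $y(\vare)=\vare(\xi+\one)+o(\vare)$.

The points $y(\vare)$ and $q(\vare)$ thus lie in a fixed cone $\Gamma_K$, and they differ by $\vare\xi+o(\vare)$. The map $\Lambda\circ\Phi_{t_0-\vare}$ sends them to $V(y^\vare)$ and $p$. Hence \eqref{cone} gives the expansion of $V(y^\vare)$, and also
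\[
DV(y^\vare)=(-J+o(1))\,D\Phi_\vare(y^\vare).
\]

It remains to show that the row vector $\rho(t):=e_i^\top D\Phi_t(y^\vare)^{-1}$ satisfies $\rho(\vare)\to e_i^\top$. It solves $\dot\rho=\rho\,DR(y(t))$. Put $h(t):=\sum_{k\ne i}|\rho_k(t)|$, so that $h(0)=0$. By \eqref{Sbound},
\[
\dot h\leq Cr^2|\rho_i|+Cr^{-1}h,\qquad|\dot\rho_i|\leq C|\rho_i|+Cr^{-2}h .
\]
The function $r$ is increasing, and $\int_0^\vare r^{-1}\,\dd t=O(\vare\log(1/\vare))$. The first inequality and Gronwall's lemma therefore give $h(t)\leq C\vare\,r(t)^2\sup_{s\leq t}|\rho_i(s)|$. The second then gives $|\dot\rho_i(t)|\leq C\sup_{s\leq t}|\rho_i(s)|$. Thus $\rho(\vare)=e_i^\top+O(\vare)$.
\proofend

\medskip
Next we follow the orbit of $p$. Put $p_n:=v_n(p)$ and $L_n:=Dv_n(p)$ for $n\geq0$.

\begin{Lem}\label{orbit}
Each coordinate of $p_n$ is strictly decreasing, so $p_n$ converges to a fixed point $p_\infty\in\RR_+^d$ of $v_1$. For every $x\in\RR^d$ there is a $\kappa>0$ such that the discs $\{p_n+\tau L_nx:\tau\in\CC,\ |\tau|\leq\kappa\}$ lie in $\CC_{++}^d$ and shrink to $p_\infty$.
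\end{Lem}

\noindent\textbf{Proof.}
By (P3), $p_1=v_1(p)<v_1(p+\one)\leq p$ in every coordinate. Applying $v_n$ gives the first claim. Concavity of $v_n$ gives
\[
L_n(p-p_1)\leq v_n(p)-v_n(p_1)=p_n-p_{n+1}.
\]
Choose $\kappa$ with $2\kappa|x_j|\leq(p-p_1)_j$ for all $j$. As $L_n\geq0$, we get $2\kappa|(L_nx)_j|\leq(p_n-p_{n+1})_j$. The right-hand side is smaller than $(p_n)_j$ and tends to $0$.
\proofend

\section{Proof of Theorem \ref{rigid}}\label{sec_rigid}

Boundedness of $v_1$ is part of Lemma \ref{infinity}. For any invariant field $w$, equation \eqref{inv} in the coordinates $y$ reads
\begin{equation}\label{pull}
W(y)=-DV(y)^{-1}w(V(y)).
\end{equation}
By Lemma \ref{infinity}(i), $W(\vare\xi)\to J^{-1}w(p)$ for every $\xi\in\RR_{++}^d$. In particular, this limit does not depend on $\xi$.

\medskip\noindent\textbf{Proof of (i).}
The Lie bracket of two invariant fields is invariant. So the observation above applies to
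\[
[\one-R,W]=DW\,(\one-R)+DR\;W .
\]
We have $a_i'(\vare\xi_i)R_i(\vare\xi)\to0$. By \eqref{W} and \eqref{Slimit}, the $i$-th coordinate of the bracket at $\vare\xi$ is therefore
\[
a_i'(\vare\xi_i)-DS_i^0(\xi)\one+DR_i^0(\xi)\theta+o(1).
\]
The first term depends only on $\vare\xi_i$. Comparing vectors $\xi$ with the same $i$-th coordinate, we see that
\[
-DS_i^0(\xi)\one+DR_i^0(\xi)\theta
=\sum_{j\ne i}\frac{c_i}{c_j}\Bigl\{2(\theta_ib_{j,i}-b_{j,i}^w)\frac{\xi_i}{\xi_j}-(\theta_jb_{j,i}-b_{j,i}^w)\frac{\xi_i^2}{\xi_j^2}\Bigr\}
\]
does not depend on the variables $\xi_j$, $j\ne i$. Hence all its coefficients vanish.

\medskip\noindent\textbf{Proof of (ii).}
Since $c^w=0$, we have $W(\vare\xi)\to0$, and so $w(p)=0$. Suppose that $w\ne0$. By analyticity,
\[
w(p+x)=H(x)+O(\|x\|^{m+1})
\]
for some $m\geq1$ and some non-zero homogeneous polynomial map $H$ of degree $m$. Put $Q(x):=J^{-1}H(-Jx)$. We will show that $Q=0$, which is a contradiction.

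\smallskip\noindent\emph{Step 1: $x_i$ divides $Q_i(x)$ for every $i$.}
This is clear for $d=1$. For $d\geq2$, take $\xi$ and $y^\vare$ as in Lemma \ref{infinity}(ii), with $\ell=m+1$. That lemma and \eqref{pull} give
\[
W_i(y^\vare)=\vare^m\bigl(Q_i(\xi)+o(1)\bigr).
\]
On the other hand, \eqref{W} and \eqref{Sbound} give $W_i(y^\vare)=a_i(\vare^{m+1})+O(\vare^{2m+1})$. Hence $Q_i(\xi)=\lim_{\vare\downarrow0}\vare^{-m}a_i(\vare^{m+1})$ does not depend on $\xi$. By homogeneity it is zero. So $Q_i$ vanishes on a relatively open part of the hyperplane $\{x_i=0\}$, and the claim follows.

\smallskip
Iterating \eqref{inv} gives $w\circ v_n=Dv_n\,w$. As $v_n$ is a local diffeomorphism at $p$, it follows that, for each fixed $n$,
\begin{equation}\label{transport}
w(p_n+L_nx)=L_nH(x)+O(\|x\|^{m+1}).
\end{equation}

\noindent\emph{Step 2: the case $m\geq2$.}
Fix $x\in\RR^d$. Differentiating the power series \eqref{transport}, we get
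\[
Dw(p_n+\tau L_nx)=\tau^{m-1}L_nDH(x)L_n^{-1}+O(|\tau|^m).
\]
By Lemma \ref{orbit} and (P1), the left-hand side is holomorphic in $\tau$ on a fixed disc, and converges there uniformly to the constant $Dw(p_\infty)$. Cauchy's formula now gives
\begin{equation}\label{small}
L_nDH(x)L_n^{-1}\to0\qquad\text{as }n\to\infty .
\end{equation}

We claim that every product of $d$ matrices of the form $DH(x)$ vanishes. Otherwise there are non-zero vectors $z_0,\dots,z_d$ with $z_j=DH(x^{(j)})z_{j-1}$. By \eqref{small}, $\|L_nz_j\|=o(\|L_nz_{j-1}\|)$. Applying $L_n$ to a linear relation among the $z_j$ and looking at its first non-zero term, we find that these $d+1$ vectors are linearly independent. This is impossible, and the claim follows. It holds for $DQ$ as well.

Put $E_0:=\RR^d$, and let $E_{k+1}$ be the span of the vectors $DQ(x)z$ with $x\in\RR^d$ and $z\in E_k$. These subspaces decrease, $E_d=\{0\}$, and $Q(x+z)-Q(x)\in E_{k+1}$ for $z\in E_k$. Let $x(t)$ be a local solution of $\dot x=Q(x)$. If $x(t)$ is a polynomial in $t$ modulo $E_k$, then $\dot x(t)$, and hence $x(t)$, is a polynomial modulo $E_{k+1}$. By induction, $x(t)$ is a polynomial.

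By Step 1, the polynomial $x_i(t)$ divides its own derivative, so it is constant. Since $x(0)$ is arbitrary, $Q=0$.

\smallskip\noindent\emph{Step 3: the case $m=1$.}
Suppose first that $w_i(se_i)=0$ for all $i$ and $s$. Then $a_i=0$, and part (i) gives $S^0=0$. By \eqref{pull} and \eqref{Slimit}, $Q(\xi)=\lim_{\vare\downarrow0}W(\vare\xi)/\vare=0$ for all $\xi\in\RR_{++}^d$.

Now suppose that $\varphi$ is irreducible. By Step 1 the linear map $Q$ is diagonal. Thus $Dw(p)Je_i=\eta_iJe_i$ for some real $\eta_1,\dots,\eta_d$, and we must show that these numbers vanish. Put $A:=Dw(p_\infty)$ and $M:=Dv_1(p_\infty)$. By \eqref{transport}, we have $w(p_n)=0$ and $Dw(p_n)L_n=L_nDw(p)$. This has three consequences.
\begin{itemize}
\item We have $Dw(p_{n+1})Dv_1(p_n)=Dv_1(p_n)Dw(p_n)$. Letting $n\to\infty$ gives $AM=MA$.
\item The vector $L_nJe_i$ is a non-negative eigenvector of $Dw(p_n)$ with eigenvalue $\eta_i$. Normalizing and passing to a subsequence, we obtain a non-negative eigenvector of $A$ with eigenvalue $\eta_i$.
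\item We have $0=w(p_n)-w(p_{n+1})=(A+o(1))(p_n-p_{n+1})$. So $A$ also has a non-negative eigenvector with eigenvalue $0$.
\end{itemize}
By (P3), all entries of $M$ are positive. If $x\geq0$ is an eigenvector of $A$, then so is $M^kx$, with the same eigenvalue. By the Perron--Frobenius theorem, the direction of $M^kx$ converges to that of the Perron vector of $M$. Hence all non-negative eigenvectors of $A$ have the same eigenvalue, and $\eta_1=\dots=\eta_d=0$.

\medskip\noindent\textbf{Proof of (iii).}
Applying the hypothesis at $v_s(\lambda)$ gives $\int_s^{s+1}\chi(v_t(\lambda))\,\dd t=0$. Differentiating in $s$, we get $\chi\circ v_1=\chi$. For $\lambda\geq p$ we have $p_n\leq v_n(\lambda)\leq p_{n-1}$, and so $\chi(\lambda)=\chi(p_\infty)$. By analyticity $\chi$ is constant, and $\chi(0)=0$.

\medskip
Finally, let $\varphi$ be irreducible and satisfy (C). By (i), all $\theta_i$ are equal. Applying (ii) to $w-\theta_1\varphi$ gives $w=\theta_1\varphi$.
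\proofend

\section{Proof of Theorem \ref{consistent}}\label{sec_cons}

The last assertion of the theorem is part of Lemma \ref{recurrence}. That lemma also gives $N_n\to\infty$ almost surely, and $v_n(\one)\to0$. In this section and the next, $\|Z_n\|$ denotes the norm in $L^2(\cD)$.

\smallskip\noindent\emph{Step 1: the estimator stays bounded.}
At the true parameter, $Z_n(\vartheta)$ is an $L^2(\cD)$-valued martingale by \eqref{Laplace}. Its $k$-th increment has norm at most $N_k-N_{k-1}\leq1$. The sequence $(N_k)$ is predictable, and $\sum_k(N_k-N_{k-1})N_k^{-3/2}\leq3N_1^{-1/2}$. Martingale convergence and Kronecker's lemma give $\|Z_n(\vartheta)\|=o(N_n^{3/4})$ almost surely. Comparing the values of \eqref{crit} at $\widehat\vartheta_n$ and at $\vartheta$, we obtain, almost surely,
\begin{equation}\label{basic}
\limsup_{n\to\infty}|\widehat\vartheta_n|\leq|\vartheta|,\qquad\|Z_n(\widehat\vartheta_n)-Z_n(\vartheta)\|=o(N_n).
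\end{equation}

\noindent\emph{Step 2: occupation measures.}
Put $G_n(s):=\sum_{k=1}^n\ee^{-\la s,X_{k-1}\ra}$. For every $\vartheta'\in\Theta$,
\begin{equation}\label{diff}
\bigl(Z_n(\vartheta')-Z_n(\vartheta)\bigr)(s,\lambda)=\ee^{-\Psi(\lambda)}G_n(s+v_1(\lambda))-\ee^{-\Psi'(\lambda)}G_n(s+v_1'(\lambda)).
\end{equation}
We use the following theorem, see Dubins and Freedman \cite{DF}. For an adapted sequence with values in $[0,1]$, the sum of its terms and the sum of their conditional expectations diverge on the same event, up to a null set, and on this event the ratio of the partial sums tends to $1$.

Apply this to $\ee^{-\la\lambda,X_k\ra}$. It shows that $G_n(\lambda)$ and $\ee^{-\Psi(\lambda)}G_n(v_1(\lambda))$ are either both bounded or asymptotically equal. Starting from $\lambda=\one$ and iterating, we get $G_n(v_j(\one))=O(N_n)$ for every $j$. Since $v_j(\one)\to0$ and $G_n$ is decreasing, $G_n(s)=O(N_n)$ for all $s\in\RR_{++}^d$. Moreover,
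\[
G_n(\lambda)-\ee^{-\Psi(\lambda)}G_n(v_1(\lambda))=o(N_n)
\]
for all rational $\lambda\in\RR_{++}^d$. Fix a trajectory on which these relations and \eqref{basic} hold.

Every subsequence has a further subsequence along which $N_n^{-1}\sum_{k=1}^n\delta_{X_{k-1}}$ converges vaguely to a measure $\Pi$. By the bounds above, $G_n/N_n$ then converges to the Laplace transform $\hPi$ of $\Pi$, locally uniformly on $\RR_{++}^d$. We have $\hPi(\one)=1$ and $\hPi=\ee^{-\Psi}\,\hPi\circ v_1$, that is, $\Pi=\Pi P_1$. By Lemma \ref{hyperplane}, $\Pi$ is not carried by an affine hyperplane. So the Hessian of $\log\hPi$ is positive definite, and $\nabla\log\hPi$ is injective on $\RR_{++}^d$.

\smallskip\noindent\emph{Step 3: identification of the limit.}
By Lemma \ref{compact}, we may also assume that $\widehat\vartheta_n$ converges along the subsequence to some $\vartheta'\in\Theta$, in the sense of that lemma. By \eqref{basic} and \eqref{diff},
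\begin{equation}\label{limit}
\ee^{-\Psi(\lambda)}\hPi(s+v_1(\lambda))=\ee^{-\Psi'(\lambda)}\hPi(s+v_1'(\lambda)),\qquad(s,\lambda)\in\cD .
\end{equation}
Taking logarithmic gradients in $s$ gives $v_1=v_1'$ on $[1,2]^d$, and then $\Psi=\Psi'$ there. By analyticity, $P_1=P_1'$. Theorem \ref{main} yields $\vartheta'=\vartheta$.

The first relation in \eqref{basic} and the last part of Lemma \ref{compact} give the convergence of the modified parameters. Since the initial subsequence was arbitrary, the theorem follows.
\proofend

\section{Proof of Theorem \ref{normal}}\label{sec_normal}

Write $Z_n(\alpha)$ for $Z_n(\vartheta(\alpha))$. Quantities without a superscript refer to $\alpha_0$. The law of large numbers for bounded martingale differences gives, for every $j$,
\[
\frac{G_n(\lambda)}{n}-\exp\Bigl\{-\int_0^j\psi(v_t(\lambda))\,\dd t\Bigr\}\frac{G_n(v_j(\lambda))}{n}\to0\qquad\text{almost surely.}
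\]
By subcriticality, $\sup_k\EE\|X_k\|<\infty$ and $v_j(\lambda)\to0$. So $\EE(1-G_n(v_j(\lambda))/n)\to0$ as $j\to\infty$, uniformly in $n$. Hence the empirical measures of $X_0,\dots,X_{n-1}$ converge weakly, in probability, to the stationary law $\Pi$ with
\[
\hPi(\lambda)=\exp\Bigl\{-\int_0^\infty\psi(v_t(\lambda))\,\dd t\Bigr\}.
\]
As before, $\log\hPi$ has a positive definite Hessian.

We have $\EE\|Z_n(\alpha_0)\|^2\leq n$. By \eqref{diff}, $Z_n(\alpha)/n$ converges in probability in $L^2(\cD)$, uniformly in $\alpha$, to
\[
\zeta(\alpha)(s,\lambda):=\ee^{-\Psi(\lambda)}\hPi(s+v_1(\lambda))-\ee^{-\Psi^\alpha(\lambda)}\hPi(s+v_1^\alpha(\lambda)).
\]
The first derivatives in $\alpha$ converge in the same sense near $\alpha_0$. By the argument following \eqref{limit}, the continuous function $\zeta$ vanishes only at $\alpha_0$. Thus $\widehat\alpha_n\to\alpha_0$ in probability.

Let $\dot\zeta(s,\lambda)\in\RR^r$ be the gradient of $\zeta$ at $\alpha_0$, and put
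\begin{equation}\label{TSigma}
\begin{gathered}
h(x,y):=\int_\cD\dot\zeta(s,\lambda)\,\ee^{-\la s,x\ra}\bigl(\ee^{-\la\lambda,y\ra}-\ee^{-\la v_1(\lambda),x\ra-\Psi(\lambda)}\bigr)\,\dd s\,\dd\lambda,\\
T:=\int_\cD\dot\zeta\dot\zeta^\top\,\dd s\,\dd\lambda,\qquad\Sigma:=\iint h(x,y)h(x,y)^\top P_1(x,\dd y)\,\Pi(\dd x).
\end{gathered}
\end{equation}

We show that $T$ is invertible. Suppose that the derivative of $\zeta$ at $\alpha_0$ vanishes in some direction. Let $w\in\cM$, $\chi$, $\dot v_1$ and $\dot\Psi$ be the derivatives of $\varphi^\alpha$, $\psi^\alpha$, $v_1^\alpha$ and $\Psi^\alpha$ in that direction. Then
\[
\dot\Psi(\lambda)=\bigl\la\nabla\log\hPi(s+v_1(\lambda)),\dot v_1(\lambda)\bigr\ra,\qquad(s,\lambda)\in\cD .
\]
Differentiating in $s$ gives $\dot v_1=0$, and then $\dot\Psi=0$. By analyticity these identities hold on $\RR_{++}^d$. Variation of constants gives
\[
\dot v_1(\lambda)=-Dv_1(\lambda)\int_0^1w_t(\lambda)\,\dd t,\qquad w_t(\lambda):=Dv_t(\lambda)^{-1}w(v_t(\lambda)).
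\]
Evaluating at $v_s(\lambda)$, we get $\int_s^{s+1}w_t(\lambda)\,\dd t=0$ for all $s\geq0$. Hence $w_1=w_0$, that is, $w$ is invariant.

By Theorem \ref{rigid}, $w=\theta\varphi$ for some real $\theta$. Then $w_t=\theta\varphi$ for all $t$, so $\theta=0$. Now $0=\dot\Psi=\int_0^1\chi\circ v_t\,\dd t$, and Theorem \ref{rigid}(iii) gives $\chi=0$. Since the family is affine and injective, the direction is zero. So $T$ is invertible.

The first-order condition for $\widehat\alpha_n$ and the mean value formula now give
\[
\sqrt n\,(\widehat\alpha_n-\alpha_0)=-T^{-1}\frac1{\sqrt n}\sum_{k=1}^nh(X_{k-1},X_k)+o_\PP(1).
\]
The summands are bounded martingale differences. By \eqref{Laplace}, their conditional covariance is a bounded continuous function of $X_{k-1}$, so its averages converge in probability to $\Sigma$. The martingale central limit theorem completes the proof.
\proofend

\appendix
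\vspace*{5mm}
\noindent{\bf\Large Appendices}

\section{Examples of aliasing}\label{app_ex}

\noindent\textbf{Proof of Proposition \ref{examples}.}
We adapt the cyclic example for Markov chains, see \cite{Sp}. Let $\Omega$ be the $d\times d$ matrix with upper left block
\[
\frac{2\pi}{\sqrt3}\begin{bmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{bmatrix}
\]
and zeros elsewhere. Then $r_t:=\ee^{t\Omega^\top}$ is a rotation through the angle $2\pi t$. It fixes $\one,e_4,\dots,e_d$, and $r_1$ is the identity. Let $I_d$ be the identity matrix, and put
\[
B:=4\,\one\one^\top+bI_d,\qquad B':=B+\Omega,\qquad b\in\RR .
\]
Since $2\pi/\sqrt3<4$, both matrices have positive off-diagonal entries.

(i) Let $\mu^0$ be Lebesgue measure on the ball with center $3\cdot\one$ and radius $1$. Take $\mu_i=\mu^0$ for all $i$, $\beta=\one$, $\nu=0$, $c_1=c_2=c_3=0$, and any $c_4,\dots,c_d\geq0$. Then
\[
\varphi(\lambda)=(c_i\lambda_i^2)_{i=1}^d-B^\top\lambda+\mu^0(\cU_d)\lambda+\one\int(\ee^{-\la\lambda,z\ra}-1)\,\mu^0(\dd z)
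\]
is defined on all of $\RR^d$ and satisfies $\varphi\circ r_t=r_t\varphi$. Also $\psi\circ r_t=\psi$. Since $\varphi'(\lambda)=\varphi(\lambda)-\Omega^\top\lambda$, uniqueness for ordinary differential equations gives $v_t'=r_tv_t$. Hence $v_1'=v_1$ and $\Psi'=\Psi$. The matrices $\tB$ and $\tB'$ have the eigenvector $\one$ with the same eigenvalue, and its sign can be prescribed by the choice of $b$.

(ii) We may assume that $k\geq2$. Start from the pair in (i) with $c=0$. The Gram matrix in $L^2(\mu^0)$ of the monomials of degree at most $k$ is invertible. So there is a polynomial $q_i$ with $\int z_i^2q_i\,\dd\mu^0=-2$ that is orthogonal to all the other such monomials. In both parameters replace $c_i$ by $\vare$ and $\mu_i$ by $(1+\vare q_i)\mu^0$. These are positive for small $\vare>0$.

This changes $\varphi$ and $\varphi'$ only by $O(\|\lambda\|^{k+1})$ as $\lambda\to0$. By Gronwall's lemma, the same is true of $v_1$, $v_1'$, $\Psi$ and $\Psi'$. By \eqref{Laplace}, the cumulants of order at most $k$ of the two transition laws are unchanged, and so they still agree.
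\proofend

\section{Recurrence, non-degeneracy and compactness}\label{app_aux}

In the first two lemmas, $\vartheta\in\Theta$ is irreducible, $c\in\RR_{++}^d$ and $\psi\ne0$.

\begin{Lem}\label{recurrence}
If \eqref{rec} holds, then $v_n(\one)\to0$, and $N_n\to\infty$ almost surely. Condition \eqref{rec} holds in the subcritical case, and in the critical case if $2\la u,\tbeta\ra<\sigma^2$.
\end{Lem}

\noindent\textbf{Proof.}
Let $\gamma_k$ be the $k$-th term of \eqref{rec}. If $p_\infty\ne0$, then $p_\infty=v_1(p_\infty)\in\RR_{++}^d$ by (P3). Concavity then gives $v_k(\one)\geq\vare p_\infty$ for some $\vare>0$ and all $k$, so that $\gamma_k\leq\ee^{-k\Psi(\vare p_\infty)}$ is summable. Thus \eqref{rec} implies $v_n(\one)\leq p_{n-1}\to0$.

By \eqref{Laplace}, $\EE_x\ee^{-\la\one,X_k\ra}=\gamma_k\ee^{-\la x,v_k(\one)\ra}\leq\gamma_k$. Together with the Markov property, this gives
\[
\EE_xN_n\sim\sum_{k<n}\gamma_k,\qquad\EE_xN_n^2\leq2\Bigl(\sum_{k<n}\gamma_k\Bigr)^2 .
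\]
The Paley--Zygmund inequality yields $\PP_x(N_n\to\infty)\geq1/8$ for every $x$. By the Markov property and L\'evy's zero-one law, this probability equals $1$.

We have $\psi(\lambda)\leq\la\tbeta,\lambda\ra$. In the subcritical case $v_t(\one)$ decays exponentially, so \eqref{rec} holds. In the critical case, write $v_t$ for $v_t(\one)$ and put $s_t:=\la\tu,v_t\ra$. Then
\[
-\dot s_t=\sum_{i=1}^d\tu_i\Bigl(c_iv_{t,i}^2+\int\bigl(\ee^{-\la v_t,z\ra}-1+\la v_t,z\ra\bigr)\mu_i(\dd z)\Bigr),
\]
so $s_t\to0$. For each fixed $t'$ we have $v_{t+t'}=\ee^{t'\tB^\top}v_t+o(s_t)$ as $t\to\infty$, and $\ee^{t'\tB^\top}\to u\tu^\top$ as $t'\to\infty$. Hence $v_t/s_t\to u$. Fatou's lemma gives $\liminf_{t\to\infty}(-\dot s_t/s_t^2)\geq\sigma^2/2$. Therefore
\[
\limsup_{t\to\infty}t\,\psi(v_t)\leq2\la u,\tbeta\ra/\sigma^2<1,
\]
and \eqref{rec} follows.
\proofend

\begin{Lem}\label{hyperplane}
For no $x\in\RR_+^d$ is $P_1(x,\cdot)$ carried by an affine hyperplane.
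\end{Lem}

\noindent\textbf{Proof.}
Let $X_0=x$ and $a\ne0$. Conditionally on the past up to time $t\leq1$, the expectation of $\la a,X_1\ra$ equals $\la a,\ee^{(1-t)\tB}X_t\ra$ plus a deterministic function of $t$. By \eqref{SDE}, the continuous part of this martingale has total quadratic variation
\[
\sum_{i=1}^d\int_0^12c_i\la a,\ee^{(1-t)\tB}e_i\ra^2X_{t,i}\,\dd t .
\]
This has positive expectation, since irreducibility and $\tbeta\ne0$ give $\EE X_{t,i}>0$ for $t>0$. So the martingale is not constant, and neither is its terminal value $\la a,X_1\ra$.
\proofend

\begin{Lem}\label{compact}
Every sequence $\vartheta_n\in\Theta$ with $\sup_n|\vartheta_n|<\infty$ has a subsequence converging to some $\vartheta'\in\Theta$ in the following sense: the functions $\varphi$, $\psi$, $v_1$ and $\Psi$ converge locally uniformly on $\RR_+^d$, and the jump measures converge vaguely on $\cU_d$. If in addition $\limsup|\vartheta_n|\leq|\vartheta'|$ along this subsequence, then $\tB$ and $\tbeta$ converge as well.
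\end{Lem}

\noindent\textbf{Proof.}
To a parameter attach the finite measures
\[
2c_i\delta_0+(z_i\wedge z_i^2)\mu_i,\qquad b_{j,i}\delta_0+z_j\mu_i\quad(j\ne i),\qquad\beta_j\delta_0+z_j\nu
\]
on the compact space $\RR_+^d\cup\{\infty\}$. The sum of their masses and of the numbers $|b_{i,i}|$ is $|\vartheta|$. Choose a subsequence along which these measures converge weakly and the $b_{i,i}$ converge. The atoms of the limits at $0$ define $c'$, $\beta'$ and the off-diagonal part of $B'$. Their restrictions to $\cU_d$ define $\mu'$ and $\nu'$, which are the vague limits of the jump measures. Clearly $\vartheta'\in\Theta$.

Put $\omega(z):=z_i\wedge z_i^2+\sum_{j\ne i}z_j$, which is positive on $\cU_d$. The integrand in $\varphi_i(\lambda)$ is continuous, it is $o(\omega(z))$ as $z\to\infty$, and it equals
\[
\tfrac12\lambda_i^2z_i^2-\sum_{j\ne i}\lambda_jz_j+o(\omega(z))\qquad\text{as }z\to0 .
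\]
Hence $\varphi$ converges pointwise, and the same argument applies to $\psi$. The bound on $|\vartheta_n|$ makes these functions equi-Lipschitz on bounded sets, so the convergence is locally uniform. By (P2) and Gronwall's lemma, $v_1$ and $\Psi$ converge locally uniformly too.

Finally, $\lim|\vartheta_n|-|\vartheta'|$ is the total mass of the limit measures at $\infty$. If it is zero, the measures converge weakly on $\RR_+^d$. Apart from the convergent terms $b_{i,i}$, the entries of $\tB$ and $\tbeta$ are integrals of bounded continuous functions with respect to these measures. So they converge.
\proofend

\end{document}
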